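# Diffusive Waves of Arbitrary Strength and the Global Low Mach Limit for the Compressible Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low Mach limit of a one-dimensional viscous heat-conducting gas whose temperature has different limits at $\pm\infty$. The limit was known to be global in time only for well-prepared data and a small temperature difference. We remove both restrictions. For arbitrary end temperatures and ill-prepared data of arbitrary size, volume and temperature converge at rate $\varepsilon$, uniformly in $t\ge0$. For well-prepared data the rate is $\varepsilon^2(1+t)^{-1/2}$, and this is optimal. As a consequence, sufficiently wide viscous contact waves of any strength are asymptotically stable.

**Keywords:** compressible Navier–Stokes equations, low Mach limit, diffusive wave, ill-prepared data, viscous contact wave.

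## 1. Introduction

In Lagrangian coordinates, a viscous heat-conducting ideal gas at Mach number $\varepsilon$ obeys

$$v_t=u_x,\qquad u_t+\frac{P_x}{\varepsilon^{2}}=\mu\Big(\frac{u_x}v\Big)_x,\qquad c_v\theta_t+Pu_x=\kappa\Big(\frac{\theta_x}v\Big)_x+\varepsilon^2\mu\frac{u_x^2}v .\tag{1.1}$$

Here $v,u,\theta$ are the specific volume, velocity and temperature, $P=\theta/v$, and $\mu,\kappa,c_v>0$ are constants. We require $(v,u,\theta)\to(\theta_\pm,0,\theta_\pm)$ as $x\to\pm\infty$, where $\theta_\pm>0$. Put $c_p=c_v+1$, $\gamma=c_p/c_v$ and $k=\kappa/c_p$. The formal limit as $\varepsilon\to0$ is

$$\bar v=\bar\theta,\qquad \bar u=k(\ln\bar\theta)_x,\qquad \bar\theta_t=k(\ln\bar\theta)_{xx}.\tag{1.2}$$

For any $\theta_\pm$, this has a unique self-similar solution $\Theta=\Xi(x/\sqrt{1+t})$ with these end states [4], called the *diffusive wave*. The equation $k(\ln\Xi)''+\frac\eta2\Xi'=0$ shows that $\Xi$ is monotone and that its derivatives have Gaussian decay. The *strength* of the wave is $|\theta_+-\theta_-|$.

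The theory of the low Mach limit goes back to Klainerman and Majda [13]. Large temperature variations with ill-prepared data were treated, locally in time, by Métivier and Schochet [19] and Alazard [1]. Different end states were introduced by Huang, Wang and Wang [9]. For one family of well-prepared data and small strength, they proved global convergence in $L^\infty$, at rate $\varepsilon^{5/4}(1+t)^{-1/2}$ for $(v,\theta)$ and $\varepsilon^{1/4}(1+t)^{-1/2}$ for $u$. For ill-prepared data they allowed any strength, but only on a short time interval and without a rate. Liu [17] treated the non-viscous case. Ju, Li and Meng [11] recently extended the theory to $\mathbb R\times\mathbb T^2$. Their global theorem again needs small strength and well-prepared data.

After rescaling, the global problem becomes the stability of a viscous contact wave. For small strength this is known for small perturbations [7, 10, 6] and for large ones [8], with optimal decay rates in [16, 15]. Widening the profile was used for large perturbations in [5]. Arbitrary strength is allowed in the finite-time zero-dissipation limits of [18, 22]. The preprint [23] announces large-time stability for strong waves, but it relies on the bound $\|(\ln\bar\theta)_x\|_{L^2}^2\le C(1+t)^{-2/3}$. By Lemma 3.2 below, this quantity has exact order $t^{-1/2}$ when $\theta_+\ne\theta_-$, so we make no use of that paper.

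In this paper **the strength is arbitrary throughout**. We measure the distance from a solution of (1.2) by

$$V=\big(v-\bar\theta,\ \varepsilon(u-\bar u),\ \theta-\bar\theta\big),\qquad V_0=V|_{t=0}.$$

A *solution* has $v,\theta>0$, $V\in C([0,T];H^1)$ and $(u-\bar u,\theta-\bar\theta)\in L^2(0,T;H^2)$. We use the standard local theory [2]: for $V_0\in H^1$ with $v_0,\theta_0>0$ there is a unique local solution, and it continues while $\|V\|_{H^1}$ and $\sup(1/v+1/\theta)$ stay bounded.

### 1.1 Main results for well-prepared data

Here $\bar\theta=\Theta$. The data considered in [9] are

$$(v,u,\theta)|_{t=0}=\Big(\Theta,\ \bar u,\ \Theta-\frac{\varepsilon^2\bar u^2}{2c_v}\Big)\Big|_{t=0}.\tag{1.3}$$

**Theorem 1.1 (Uniform decay).** *For any $\theta_\pm>0$ there are $\varepsilon_0,\delta_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $N:=\|V_0\|_{L^1}+\|V_0\|_{H^1}\le\delta_0\varepsilon$, then the solution of (1.1) is global and*

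$$\|\partial_x^jV(t)\|\le C(N+\varepsilon^2)(1+t)^{-\frac14-\frac j2},\qquad j=0,1.\tag{1.4}$$

*For the data (1.3) one has $N\le C\varepsilon^2$, and in addition*

$$\|\partial_x^jV(t)\|\le C\varepsilon^{3/2}(1+t)^{-\frac12-\frac j2}\ln(2+t),\qquad j=0,1.\tag{1.5}$$

Estimate (1.5) improves the powers of $\varepsilon$ and $t$ in [9, Theorem 1.1].

**Corollary 1.2 (Sharp low Mach limit).** *If $N=O(\varepsilon^2)$, then*

$$\|(v-\Theta,\theta-\Theta)(t)\|_{L^\infty}\le\frac{C\varepsilon^2}{\sqrt{1+t}},\qquad \|(u-\bar u)(t)\|_{L^\infty}\le\frac{C\varepsilon}{\sqrt{1+t}}.\tag{1.6}$$

*Suppose $\theta_+\neq\theta_-$. Up to a constant factor, the first bound is attained for all $t$ by suitable data with $N=O(\varepsilon^2)$, and the second is attained by the data (1.3) at a time of order $\varepsilon$.*

In particular, if $\theta_+\ne\theta_-$, then $u=(1+O(\varepsilon))\bar u$ in every region $|x|\le\eta_0\sqrt{1+t}$. So the temperature-driven flow found in [9] occurs at every strength.

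### 1.2 Main results for ill-prepared data

Now let $\bar\theta$ be any solution of (1.2) such that, for some $K\ge1$,

$$\bar\theta(0)\ge K^{-1},\qquad\|\bar\theta(0)-\Theta(0)\|_{H^5}\le K.\tag{1.7}$$

**Theorem 1.3 (Global uniform estimates).** *For any $\theta_\pm>0$ and $K\ge 1$ there are $\varepsilon_0,\delta_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and*

$$N_\varepsilon^2:=\|V_0\|^2+\varepsilon^2\|V_{0x}\|^2\le\delta_0\varepsilon,$$

*then the solution is global, $C^{-1}\le v,\theta\le C$, and*

$$\sup_{t\ge0}\big(\|V\|^2+\varepsilon^2\|V_x\|^2\big)+\int_0^\infty\|V_x\|^2dt\le C(N_\varepsilon^2+\varepsilon^4).\tag{1.8}$$

*Moreover $\|(v-\Theta,u,\theta-\Theta)(t)\|_{L^\infty}\to0$ as $t\to\infty$. If also $\|V_0\|_{H^1}\le M\varepsilon$, then*

$$\sup_{t\ge0}\|V(t)\|_{H^1}\le C_M\big(\|V_0\|_{H^1}+\varepsilon^2\big).\tag{1.9}$$

Ill-prepared data have $N_\varepsilon^2=O(\varepsilon^2)$, so they satisfy the hypothesis whatever their size.

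**Theorem 1.4 (Global low Mach limit).** *Let $\theta_0$ satisfy (1.7), and let $P_0=e^{\varepsilon p_0}$ with $\|(p_0,u_0)\|_{H^1}\le K$. The data may depend on $\varepsilon$. Let $\bar\theta$ solve (1.2) with $\bar\theta(0)=\theta_0$. For $\varepsilon\le\varepsilon_0(K)$ the solution is global and*

$$\sup_{t\ge0}\Big(\|(v-\bar\theta,\ \theta-\bar\theta,\ P-1)\|_{H^1}+\varepsilon\|u\|_{H^1}\Big)\le C\varepsilon.\tag{1.10}$$

*If moreover $\int_0^\infty|\theta_0-\theta_+|dx\le K$, then for all $0<t_0<T$ and $R>0$,*

$$\int_{t_0}^T\!\int_{-R}^R\Big(|u-\bar u|^2+\frac{|P-1|^2}{\varepsilon^2}\Big)dx\,dt\le C_{t_0,T,R}\,\varepsilon.\tag{1.11}$$

*In that case $u-\bar u\to0$ in $L^2(0,T;L^2_{loc})$ for every $T$.*

In mass coordinates, the ill-prepared data of [9] satisfy the hypotheses for (1.10). The local theorem there controls more derivatives than ours. The extra hypothesis for (1.11) is an integrated form of the decay condition in [9].

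**Remark 1.5.** In the variables $y=x/\varepsilon$, $\tau=t/\varepsilon^2$, Theorem 1.3 is a statement about (1.1) with Mach number one. For any $\theta_\pm$ and all large $s_0$, the viscous contact wave with profile $\Xi(y/\sqrt{s_0+\tau})$ is asymptotically stable under $H^1$ perturbations smaller than a constant independent of $s_0$. We do not treat strong waves of prescribed width, and for large ill-prepared data we obtain no rate in $t$.

The obstacle at large strength is a quadratic term of size $t^{-1}$, concentrated in $|x|\lesssim\sqrt t$. We treat its acoustic and entropy parts separately.

- Sound leaves this region quickly, and a Morawetz-type multiplier [21] turns that into a small factor. Related weights appear, for weak waves, in [10, 9].
- The entropy part is weighted by a positive supersolution of the linearized limit equation, which comes from the scaling symmetry. This is an instance of the general relative entropy method [20].

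Section 2 treats well-prepared data and contains the estimates common to both cases. Section 3 treats ill-prepared data.

**Notations.** $\|\cdot\|$ is the $L^2(\mathbb R)$ norm. Constants $c,C>0$ depend only on $\mu,\kappa,c_v,\theta_\pm,K$ unless indicated. We write $a\approx b$ if $ca\le b\le Ca$. Energy identities for $H^1$ solutions are justified by the usual regularization.

## 2. Well-prepared data

**Reformulation.** Set $y=x/\varepsilon$, $\tau=t/\varepsilon^2$, and rename $\varepsilon u,\varepsilon\bar u$ as $u,\bar u$. Then (1.1) and (1.2) hold in $(y,\tau)$ with $\varepsilon=1$. Norms and integrals are now taken in $y$, and a prime on a functional means $d/d\tau$. Put

$$s=\varepsilon^{-2}+\tau=\frac{1+t}{\varepsilon^2},\quad \eta=\frac y{\sqrt s},\quad w=\frac1{s+y^2},\quad h=\frac1{s(1+t)^{1/4}},\quad f=\frac{\varepsilon h}s .$$

Then

$$\int_0^\infty h\,d\tau=4,\quad\int_0^\infty f\,d\tau\le C\varepsilon^3,\quad s^{-5/4}\le h,\quad s^{-5/2}\le f,\quad s^{-7/4}=\sqrt{hf}.\tag{2.1}$$

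Let $\ell=\ln\bar\theta$. Lemmas 2.2–2.4 use only that $\bar\theta\approx1$ solves (1.2) and satisfies

$$|\partial_y^j\ell|\le Cs^{1-j/2}(w+h)\ \ (1\le j\le4),\qquad\|\partial_y^j\ell\|\le Cs^{1/4-j/2}\ \ (1\le j\le5).\tag{2.2}$$

These bounds are clear for $\bar\theta=\Theta$. Since $\ell_\tau=k\ell_{yy}/\bar\theta$, each $\partial_\tau$ counts as $\partial_y^2$. In particular $\ell_y^2+|\ell_\tau|\le C(w+h)\le C/s$.

Define

$$U=(\phi,\psi,\zeta)=\Big(\ln\frac v{\bar\theta},\ u-\bar u,\ \ln\frac\theta{\bar\theta}\Big),\qquad p=\zeta-\phi=\ln P,\qquad\pi=(\mu-k)\ell_\tau .$$

The equations become

$$\phi_\tau=r,\qquad\psi_\tau+P_y=\mu r_y+\pi_y,\qquad c_v\zeta_\tau+r=Q,\tag{2.3}$$

where

$$r=\frac{u_y}v-\ell_\tau=\frac{\psi_y}v+\ell_\tau(e^{-\phi}-1),$$

$$Q=\frac\kappa v\big[\zeta_{yy}+p_y(\ell_y+\zeta_y)\big]+c_p\ell_\tau(e^{-\phi}-1)+\frac\mu P(r+\ell_\tau)^2 .$$

We use the quantities

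$$E_0=\|U\|^2,\qquad E_1=\|(U_y,r)\|^2,\qquad E_2=\|(r_y,\zeta_{yy})\|^2,$$

$$L=\int(w+h)|U|^2,\qquad L_a=\int w\,(p^2+\psi^2).$$

Note that $hE_0\le L\le2E_0/s$. While $V$ is small in $L^\infty$, the original norms satisfy

$$\|V\|_{L^2_x}^2\approx\varepsilon E_0,\qquad\|V_x\|_{L_x^2}^2\le C\varepsilon^{-1}(E_1+L),\qquad E_1\le C\varepsilon\|V\|_{H^1_x}^2.\tag{2.4}$$

For the decay estimates we also need the conserved variables

$$\mathbf m=(m_1,m_2,m_3)=\Big(v-\bar\theta,\ \psi,\ \theta-\bar\theta-\bar\theta\pi+\frac{u^2-\bar u^2}{2c_v}\Big).$$

Since $\bar\theta_\tau=\bar u_y$, they satisfy

$$m_{1\tau}=m_{2y},\qquad m_{2\tau}+\Big(\frac{m_3-m_1}{\bar\theta}\Big)_y=(\mu r+I)_y,\qquad c_vm_{3\tau}+m_{2y}=S+H_y,\tag{2.5}$$

with $S=-\frac12(\bar u^2)_\tau$ and

$$I=(P-1)(e^\phi-1)+\frac{u^2-\bar u^2}{2c_v\bar\theta},$$

$$H=\big[\mu(r+\ell_\tau)+1-P\big]u+\kappa P\zeta_y+\kappa(P-1)\ell_y-c_v(\mu-k)\bar u_\tau .$$

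As in [10], a corrector carries the excess mass. We call $\mathbf m^c$ a *corrector* if, for some $\mathbf R\in L^1_{loc}([0,\infty);L^2)$ and $\mathbf M_0\in L^2$,

$$m^c_{1\tau}-m^c_{2y}=R_{1y},\qquad m^c_{2\tau}+\Big(\frac{m_3^c-m_1^c}{\bar\theta}\Big)_y=R_{2y},\qquad c_vm^c_{3\tau}+m^c_{2y}=S+R_{3y},\tag{2.6}$$

and $\mathbf m(0)-\mathbf m^c(0)=\mathbf M_{0y}$.

**Proposition 2.1 (A priori decay).** *Let $\bar\theta=\Theta$. Suppose a corrector and a nondecreasing function $n(\tau)$ satisfy*

$$\|\mathbf M_0\|+\sqrt s\,\|\mathbf m^c\|+\int_0^\tau\big(\|\mathbf R\|+s^{-1/2}\|\mathbf m^c\|\big)+\Big(\int_0^\tau\|\mathbf m^c\|^2\Big)^{1/2}\le n(\tau),$$

$$\varepsilon+\varepsilon^{-2}E_0(0)+\varepsilon^{-4}E_1(0)\le n(0)^2 .$$

*There is $\delta_1>0$ such that, if $n\le\delta_1s^{1/4}$ for all $\tau$, then the solution is global and $sE_0+s^2E_1\le Cn^2$.*

The next three lemmas are proved under the a priori assumption

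$$E_0+E_1\le\delta^2,\qquad\varepsilon\le\delta,\tag{2.7}$$

with $\delta$ small. Then $\|U\|_\infty^2\le\sqrt{E_0E_1}\le\delta^2$ and $\|(r,\zeta_y)\|_\infty^2\le C\sqrt{E_1E_2}$. Write

$$Q=\frac\kappa v\zeta_{yy}+Q_1=\Big(\frac\kappa v\zeta_y\Big)_y+Q_2 .$$

Both $Q_1$ and $Q_2$ are bounded by $C\big(|\ell_y||U_y|+|\ell_\tau||U|+|(r,\zeta_y)||(r,U_y)|+\ell_\tau^2\big)$. Hence

$$\int|U||Q_i|\le C\big(\sqrt{LE_1}+L+\delta E_1+s^{-7/4}\sqrt{E_0}\big),\tag{2.8}$$

$$\|Q_i\|^2\le Cs^{-1}(E_1+L+f)+CE_1^{3/2}E_2^{1/2}.\tag{2.9}$$

By (2.1), $s^{-7/4}\sqrt{E_0}\le hE_0+f$.

**Basic estimates.**

**Lemma 2.2.** *There is a functional $\mathcal E_0\approx E_0+\|\phi_y\|^2+s^{-3/2}$ with*

$$\mathcal E_0'+cE_1\le C(L+f).\tag{2.10}$$

*Proof.* Let $G(a)=e^a-1-a$ and $\mathcal H=\frac12\psi^2+\bar\theta G(\phi)+c_v\bar\theta G(\zeta)$. By (2.3),

$$\mathcal H_\tau=\psi(-P_y+\mu r_y+\pi_y)-(P-1)vr+(\theta-\bar\theta)Q+\bar\theta_\tau\big(G(\phi)+c_vG(\zeta)\big).$$

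Since $vr=\psi_y-\ell_\tau(v-\bar\theta)$, the two pressure terms integrate to $O(L)$. So does the last term. Since $\psi_y=m_{1\tau}$,

$$\int\psi\pi_y=-\Big(\int\pi m_1\Big)'+O\big(s^{-7/4}\sqrt{E_0}\big).$$

Integrating the diffusion terms by parts and using (2.8), we get

$$\Big(\int\mathcal H+\pi m_1\Big)'+c\|(\psi_y,\zeta_y)\|^2\le C\big(\sqrt{LE_1}+\delta E_1+L+f\big).$$

Following Kanel' [12], we multiply $(\mu\phi_y-\psi)_\tau=P(\zeta_y-\phi_y)-\pi_y$ by $\phi_y$:

$$\Big(\int\frac\mu2\phi_y^2-\psi\phi_y\Big)'+\int P\phi_y^2=\int(P\zeta_y-\pi_y)\phi_y+\int\psi_yr .$$

Here $\|\pi_y\|^2\le Cf$ and $\|r\|^2\le C(\|\psi_y\|^2+L)$. Add a small fixed multiple of this identity to the preceding inequality. Finally, add to the functional a large multiple of the decreasing function $s^{-3/2}$, which dominates $\|\pi\|^2$. ∎

**Derivative estimates.** We use $r$ in place of $\psi_y$, so that the linear acoustic terms cancel exactly.

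**Lemma 2.3.** *There is a functional $\mathcal E_1\approx E_1+s^{-2}E_0+s^{-5/2}$ with*

$$\mathcal E_1'+cE_2\le Cs^{-1}(E_1+L+f)+C\big(\sqrt{E_0E_1}+E_1^{2/3}\big)E_1.\tag{2.11}$$

*Proof.* From (2.3),

$$(vr)_\tau+P_{yy}=\mu r_{yy}+\pi_{yy}-\ell_{\tau\tau}m_1-\ell_\tau\psi_y .$$

Multiply this by $r$. Multiply the $y$-derivatives of the first and third equations of (2.3) by $\phi_y$ and $\zeta_y$, and add. Using $r_y=\phi_{y\tau}$ in the term $\int\pi_yr_y$, we find

$$\begin{aligned}&\Big(\int\frac{vr^2+\phi_y^2+c_v\zeta_y^2}2+\pi_y\phi_y\Big)'+\int\Big(\mu r_y^2+\frac\kappa v\zeta_{yy}^2\Big)\\&\quad=\int\Big[(P-1)p_yr_y-\zeta_{yy}Q_1-\frac v2r^3\Big]+\int\Big[\pi_{y\tau}\phi_y-\frac v2\ell_\tau r^2-r(\ell_{\tau\tau}m_1+\ell_\tau\psi_y)\Big].\end{aligned}$$

The last integral is at most $Cs^{-1}(E_1+L+f)$, because $\|\pi_{y\tau}\|\le Cs^{-9/4}$. The one before it is at most

$$C\big((E_0E_1)^{1/4}\sqrt{E_1E_2}+\sqrt{E_2}\,\|Q_1\|+E_1^{5/4}E_2^{1/4}\big).$$

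Apply (2.9), Young's inequality and $E_1\le1$. To obtain $\mathcal E_1$, add $s^{-2}\mathcal E_0$ and a large multiple of $s^{-5/2}$ to the functional. The stated equivalence follows from $\|\psi_y\|^2\le C(\|r\|^2+s^{-2}E_0)$. ∎

**Acoustic estimates.**

**Lemma 2.4.** *Let $\chi$ be Lipschitz with $|\chi|+\sqrt s|\chi_y|+s|\chi_\tau|\le\varrho(\tau)$, and let $\mathcal M_\chi=-\int\chi\bar\theta p\psi$. Then*

$$\mathcal M_\chi'+\frac12\int\big[\gamma\chi_y\psi^2+(\chi\bar\theta)_yp^2\big]\le C\varrho\Big(E_1+\frac{E_0}s+(E_0E_1)^{3/4}+s^{-5/4}\sqrt{E_0}\Big).\tag{2.12}$$

*In particular there is a functional $\mathcal M$ with $|\mathcal M|\le Cs^{-1/2}E_0$ and*

$$\mathcal M'+cL_a\le C\big(s^{-1/4}E_1+hE_0+f\big).\tag{2.13}$$

*Proof.* Since $p_\tau=Q/c_v-\gamma r$,

$$-\mathcal M_\chi'=\int(\chi\bar\theta)_\tau p\psi+\int\chi\bar\theta\Big[\psi\Big(\frac Q{c_v}-\gamma r\Big)+p(-Pp_y+\mu r_y+\pi_y)\Big].$$

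We have $\bar\theta r=\psi_y+(e^{-\phi}-1)(\psi_y+\bar\theta_\tau)$. The main part, $-\int\chi(\gamma\psi\psi_y+\bar\theta pp_y)$, equals the integral term on the left of (2.12). The cubic remainders are bounded by $C\varrho\int|U|^2|U_y|\le C\varrho(E_0E_1)^{3/4}$. Integrate the terms containing $r_y$ and $(\kappa\zeta_y/v)_y$ by parts. Then (2.8) and $\|\pi_y\|\le Cs^{-5/4}$ give (2.12).

Now take $\chi=s^{-1/2}e^{\Lambda\arctan\eta}$, so that $\chi_y=\Lambda\sqrt s\,\chi w$. By (2.2),

$$(\chi\bar\theta)_y\ge\sqrt s\,\chi\bar\theta\big((\Lambda-C)w-Ch\big).$$

Fix $\Lambda=C+1$. Then $\sqrt s\,\chi\approx1$ and we may take $\varrho=Cs^{-1/2}$. Since $E_0\le1$,

$$s^{-1/2}(E_0E_1)^{3/4}\le(s^{-1/4}E_1)^{3/4}(s^{-5/4}E_0)^{1/4},$$

and (2.13) follows from (2.1). ∎

**Proof of Proposition 2.1.** By (2.5) and (2.6), $\mathbf m-\mathbf m^c=\mathbf M_y$, where $\mathbf M=(\Phi,\Psi,W)\in L^2$ starts from $\mathbf M_0$ and solves

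$$\Phi_\tau-\Psi_y=-R_1,\qquad\Psi_\tau+\frac{(W-\Phi)_y}{\bar\theta}=\mu r+I-R_2,\qquad c_vW_\tau+\Psi_y=H-R_3.\tag{2.14}$$

Take $\delta_1\le\delta$; the hypotheses force $\varepsilon\le\delta_1$. Assume that on some time interval

$$\mathcal X:=\|\mathbf M\|^2+sE_0+s^2E_1\le\delta^2\sqrt s.\tag{2.15}$$

Then (2.7) holds, and $\|\mathbf M\|_\infty^2\le\|\mathbf M\|\|\mathbf M_y\|\le C\delta^2$. Put

$$h_1=\sqrt{h/s}=s^{-1}(1+t)^{-1/8},\qquad\rho=\|\mathbf R\|+s^{-1/2}\|\mathbf m^c\|+s^{-5/4},$$

$$\mathcal A=h_1(\mathcal X+\varepsilon)+\rho\sqrt{\mathcal X}+\|\mathbf m^c\|^2 .$$

Each of $E_1$, $s^{-3/2}\mathcal X$, $s^{-3/2}$ and $sf$ is at most $\mathcal A$.

*Step 1.* Multiply the equations (2.14) by $\Phi$, $\bar\theta\Psi$, $W$, and let $\mathcal F=\frac12\int(\Phi^2+\bar\theta\Psi^2+c_vW^2)$. Since $\bar\theta_\tau=\bar u_y$,

$$\mathcal F'=-\int\bar u\Psi(\psi-m_2^c)+\int\bar\theta\Psi(\mu r+I)+\int WH+O(\|\mathbf R\|\|\mathbf M\|).$$

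We have $m_3=\bar\theta(e^\zeta-1)+O(|\ell_\tau|+\delta|\psi|)$. So the dissipative part satisfies

$$\begin{aligned}\int(\mu\Psi\psi_y+\kappa W\zeta_y)&=-\int\big[\mu(\psi-m_2^c)\psi+\kappa(m_3-m_3^c)\zeta\big]\\&\le-c\|(\psi,\zeta)\|^2+C(\delta E_0+\mathcal A).\end{aligned}$$

The remaining integrands are bounded by $C|\mathbf M|$ times

$$|\ell_y||(p,\psi)|+|U||(U,U_y,r)|+\big(|\ell_\tau||U|+|\ell_y||r|\big)+\big(|\ell_y\ell_\tau|+|\bar u_\tau|+|\ell_ym_2^c|\big).$$

Since $\ell_y^2\le Cw$ when $\bar\theta=\Theta$, these four groups contribute at most a constant times

$$h_1\mathcal X+L_a/h_1,\qquad\delta(E_0+E_1),\qquad s^{-3/2}\mathcal X,\qquad\rho\sqrt{\mathcal X},$$

respectively. Thus

$$\mathcal F'+c\|(\psi,\zeta)\|^2\le C\big(\delta E_0+L_a/h_1+\mathcal A\big).\tag{2.16}$$

*Step 2.* We have $\Psi_\tau=1-P+\mu r+\pi+(m_3^c-m_1^c)/\bar\theta-R_2$. Also $(1-P)m_1=m_1(m_1-(\theta-\bar\theta))/v$ and $m_{1\tau}=\psi_y$. Hence

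$$-\Big(\int\Psi m_1\Big)'+c\|\phi\|^2\le C\big(\|(\psi,\zeta)\|^2+\mathcal A\big).\tag{2.17}$$

*Step 3.* By (2.15), $\sqrt{E_0E_1}+E_1^{2/3}\le C/s$. So (2.10) and (2.11) give

$$(s\mathcal E_0)'+csE_1\le C(E_0+\mathcal A),\qquad(s^2\mathcal E_1)'\le C(sE_1+E_0+\mathcal A).\tag{2.18}$$

Next divide (2.13) by $h_1$. Using $s^{-9/4}\le h_1^2=h/s$ and $f=\varepsilon h_1^2$, we get

$$(\mathcal M/h_1)'+cL_a/h_1\le C\mathcal A.\tag{2.19}$$

*Step 4.* Set

$$\mathcal N=\mathcal F-\nu\int\Psi m_1+\nu^2s\mathcal E_0+\nu^3s^2\mathcal E_1+B\mathcal M/h_1 .$$

Choose $\nu$ small, then $B$ large, then $\delta$ small. Both $\int\Psi m_1$ and $\mathcal M/h_1$ are $O(\varepsilon\mathcal X)$, so $\mathcal N\approx\mathcal X+s^{-1/2}$. By (2.16)–(2.19), $\mathcal N'\le C\mathcal A$.

Since $\int_0^\infty h_1=8$ and $\int_0^\tau\rho\le Cn$, Gronwall's inequality gives $\mathcal X\le Cn^2\le C\delta_1^2\sqrt s$. For $\delta_1\ll\delta$ this holds initially and improves (2.15). A continuity argument completes the proof. ∎

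**Proof of Theorem 1.1.** By (2.4), Proposition 2.1 yields

$$\|\partial_x^jV\|_{L^2_x}\le C\varepsilon^{3/2}\,n\,(1+t)^{-(1+j)/2},\qquad j=0,1.\tag{2.20}$$

It remains to construct two correctors.

*First corrector.* Let $A=N/\varepsilon+\varepsilon$. Then $\|\mathbf m(0)\|_{L^1}+\int_0^\infty\|S\|_{L^1}d\tau\le CA$. Put $\theta^\#=\theta_\pm$ for $\pm y>0$. Let $\mathbf m^\#$ solve (2.6) with $\bar\theta$ replaced by $\theta^\#$, with $\mathbf R=0$ and data $\mathbf m(0)$.

This solution is explicit. Put $\varpi=(m_3^\#-m_1^\#)/\theta^\#$. On each half-line, $\varpi\pm\sqrt{\gamma/\theta^\#}\,m_2^\#$ is transported with speed $\pm\sqrt{\gamma/\theta^\#}$ and source $S/(c_v\theta^\#)$. Continuity of $\varpi$ and $m_2^\#$ at $y=0$ makes the outgoing traces fixed linear combinations of the incoming ones. Also $(m_1^\#+c_vm_3^\#)_\tau=S$. Each ray meets $y=0$ at most once, so

$$\sup_\tau\|\mathbf m^\#\|_{L^1}+\sup_y\int_0^\infty|\varpi|\,d\tau\le CA.\tag{2.21}$$

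Let $\Gamma=(4\pi s)^{-1/2}e^{-y^2/4s}$ be the heat kernel, and let $\mathcal G=1_{y>0}-\int_{-\infty}^y\Gamma$, so that $\|\mathcal G\|=Cs^{1/4}$. Then $\mathbf m^c=\Gamma*\mathbf m^\#$ is a corrector, with $\mathbf M_0=\mathcal G|_{\tau=0}*\mathbf m(0)$ and

$$\mathbf R=\big(m^c_{1y},\ m^c_{2y}+R_*,\ c_vm^c_{3y}-\mathcal G*S\big),$$

$$R_*=\frac1{\bar\theta(y)}\int\Gamma(y-y')\big(\theta^\#(y')-\bar\theta(y)\big)\varpi(y')\,dy'.$$

By (2.21), $\|\partial_y^j\mathbf m^c\|\le CAs^{-1/4-j/2}$.

Treat separately the cases where $y,y'$ have equal or opposite signs. In both, the kernel in $R_*$ is $O(s^{-1/2}e^{-c(y^2+y'^2)/s})$. Hence $\|R_*\|\le Cs^{-1/4}\int e^{-cy'^2/s}|\varpi|\,dy'$. For $s_1\le s$,

$$s_1^{-1/4}e^{-cy'^2/s_1}\le C|y'|^{-1/2}e^{-cy'^2/2s}.$$

Integrating first in time and using (2.21), we get $\int_0^\tau\|R_*\|\le CAs^{1/4}$.

Thus $n=CAs^{1/4}$ is admissible when $\delta_0,\varepsilon_0$ are small, and (2.20) gives (1.4).

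*Second corrector.* For the data (1.3), $\mathbf m(0)=\big(0,0,-\frac{\bar u^2}{2c_v}-(\mu-k)\bar u_y\big)$. Let $\omega$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The integral $a=\frac12\int\bar u^2$ is a constant multiple of $s^{-1/2}$. Put

$$\beta=\frac12\int_{-\infty}^y\bar u^2-a\,\omega\Big(\frac ys\Big),\qquad\mathbf m^c=\Big(-\frac{\beta_y}{c_p},\ 0,\ \frac{\beta_y}{c_pc_v}-\frac{\bar u^2}{2c_v}\Big).$$

This is a corrector with

$$R_3=-R_1=\frac{\beta_\tau}{c_p},\qquad R_2=-\frac{a\,\omega'(y/s)}{c_vs\bar\theta},\qquad\mathbf M_0=\Big(\frac\beta{c_p},\,0,\,-\frac\beta{c_pc_v}-(\mu-k)\bar u\Big)\Big|_{\tau=0}.$$

Self-similarity gives $\|\mathbf M_0\|\le C$, $\|\mathbf R\|\le C/s$ and $\|\mathbf m^c\|\le Cs^{-3/4}$. So $n=C\ln(2+t)$ is admissible for small $\varepsilon$, and (1.5) follows. ∎

**Proof of Corollary 1.2.** The bounds (1.6) follow from (1.4) and $\|V\|_\infty^2\le\|V\|\|V_x\|$.

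For the sharpness of the first bound, work in the original variables with the data $(\Theta,\bar u,\Theta)(x+b\varepsilon^2,0)$. These have $N=O(\varepsilon^2)$. Apply Theorem 1.1 with $N=0$ and translate. Then $v$ and $\theta$ stay within $C\varepsilon^2(1+t)^{-1/2}$ of $\Theta(x+b\varepsilon^2,t)$, with $C$ independent of $b$. On the other hand,

$$|\Theta(b\varepsilon^2,t)-\Theta(0,t)|\ge cb\varepsilon^2(1+t)^{-1/2}\qquad\text{if }b\varepsilon^2\le1.$$

Fix $b=2C/c$.

For the second bound take the data (1.3), for which $E_0\le C\varepsilon^3$ and $E_1\le C\varepsilon^5$. In the original variables, the function $\frac{\bar u^2}{2c_v\Theta}+(\mu-k)(\ln\Theta)_t$ at $t=0$ is positive at $x=0$ and vanishes at infinity. So for some $\varphi\in C_c^\infty$, its integral against $\varphi'$ equals $1$.

In the scaled variables this says that $\int(p-\pi)\varphi'(\varepsilon y)dy=-\varepsilon+O(\varepsilon^3)$ at $\tau=0$. The $\tau$-derivative of this integral is $O(\varepsilon^2)$, by $p_\tau=Q/c_v-\gamma r$ and the divergence form of $Q$. The momentum equation therefore gives

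$$\Big(\int\psi\,\varphi(\varepsilon y)dy\Big)'=\varepsilon\int(P-1-\mu r-\pi)\varphi'(\varepsilon y)dy=-\varepsilon^2+O\big(\varepsilon^3(1+\tau)\big).$$

Integrate up to $\tau=\sigma/\varepsilon$. In the original variables, at $t=\sigma\varepsilon$,

$$\int(u-\bar u)\varphi\,dx=-\sigma\varepsilon+O(\sigma^2\varepsilon+\varepsilon^2).$$

A small fixed $\sigma$ gives $\|u-\bar u\|_{L^\infty}\ge c\varepsilon$. ∎

## 3. Ill-prepared data

### 3.1 Uniform estimates

Let $\bar\theta$ satisfy (1.7). We keep the notation of Section 2.

**Proposition 3.1 (A priori estimate).** *If (2.7) holds on $[0,T]$ with $\delta$ small enough, then*

$$\sup_{[0,T]}(E_0+E_1)+\int_0^T(E_1+E_2+L)\,d\tau\le CD,\qquad D:=E_0(0)+E_1(0)+\varepsilon^3 .$$

We first study the limit equation, in the original variables. Its linearization at $\Theta$ leads to the operator

$$\mathcal LJ=-kJ''-\frac\eta2(\Xi J)' .$$

**Lemma 3.2.** *The function $J_0=1+\frac\eta2(\ln\Xi)'$ satisfies $\mathcal LJ_0=0$ and $J_0\approx1$. Moreover $\bar\theta\approx1$ and*

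$$\|\partial_x^j(\bar\theta-\Theta)(t)\|_{L^2_x}\le C(1+t)^{-j/2},\qquad0\le j\le5.\tag{3.1}$$

*Proof.* For $\alpha>0$, the function $\Theta^\alpha=\alpha\Theta(\sqrt\alpha\,x,t)$ solves (1.2), and $\partial_\alpha\Theta^\alpha=(\Xi J_0)(\sqrt\alpha\,\eta)$. Differentiating the equation at $\alpha=1$ gives $\mathcal LJ_0=0$.

We have $J_0(\pm\infty)=1$. Suppose $J_0$ had a nonpositive minimum. At that point $\eta\Xi'<0$, $J_0'=0$ and $kJ_0''=-\frac\eta2\Xi'J_0$. If $J_0<0$ there, then $J_0''<0$. If $J_0=0$ there, then $J_0\equiv0$ by uniqueness. Both are impossible, so $J_0\approx1$ and $\partial_\alpha\Theta^\alpha\approx1$.

The maximum principle gives $\bar\theta\approx1$, so the equation is uniformly parabolic. Standard regularity [14] gives (3.1) for $t\le1$. With parabolic scaling it also gives $|\partial_x^j\bar\theta|\le C_jt^{-j/2}$.

In the spirit of the adapted Kruzhkov entropies of [3], consider

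$$\int_{\mathbb R}\Big[\int_1^\infty(\bar\theta-\Theta^\alpha)_+\,d\alpha+\int_0^1(\Theta^\alpha-\bar\theta)_+\,d\alpha\Big]dx .$$

It is comparable to $\|\bar\theta-\Theta\|^2$, because $\partial_\alpha\Theta^\alpha\approx1$. It is nonincreasing, by Kato's inequality

$$\partial_t(\bar\theta-\Theta^\alpha)_\pm\le k\,\partial_x^2(\ln\bar\theta-\ln\Theta^\alpha)_\pm .$$

This proves (3.1) for $j=0$.

Finally, $d=\bar\theta-\Theta$ solves $d_t=(ad)_{xx}$, where $a=k\int_0^1(\Theta+\sigma d)^{-1}d\sigma\approx1$ and $|\partial_x^ja|\le C_jt^{-j/2}$. Linear energy estimates on $[t/2,t]$ give $\|\partial_x^jd(t)\|\le Ct^{-j/2}\|d(t/2)\|$. ∎

By interpolation, $|\partial_x^j(\bar\theta-\Theta)|\le C(1+t)^{-1/4-j/2}$ for $j\le4$. In the scaled variables this gives (2.2), so Lemmas 2.2–2.4 apply. It also gives

$$s^{-1}|\bar\theta-\Theta|+|(\bar\theta-\Theta)_\tau|\le Ch.\tag{3.2}$$

It remains to control the entropy perturbation $z=\phi+c_v\zeta$. It satisfies

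$$z_\tau=Q,\qquad c_p\zeta=z+p,\qquad c_p\phi=z-c_vp .$$

Put $X=E_1+L$ and $Y=E_2+L_a+hE_0+f$.

**Lemma 3.3.** *There is a functional $\mathcal Z$ with $-C(\sqrt{E_0E_1}+\varepsilon E_0)\le\mathcal Z\le C(E_0+E_1)$ and*

$$\mathcal Z'+c\int wz^2\le C\big(\sqrt{XY}+\delta X+Y\big).\tag{3.3}$$

*Proof.* We first construct the weight. Let $g=J_0^2\exp\big(\int_0^\eta\frac{\sigma\Xi(\sigma)}{2k}d\sigma\big)$, and define $F$ by

$$F'(\eta)=-\frac1{g(\eta)}\int_0^\eta\frac{g(\sigma)\,d\sigma}{kJ_0(\sigma)(1+\sigma^2)} .$$

Since $g(\sigma)/g(\eta)\le Ce^{-c(\eta^2-\sigma^2)}$ for $\sigma$ between $0$ and $\eta$, we have $|F'|\le C(1+|\eta|)^{-3}$. Choose the constant of integration so that $F\approx1$. Then

$$\mathcal L(J_0F)=-kJ_0\frac{(gF')'}g=\frac1{1+\eta^2}.$$

Therefore $J=(J_0F)(y/\sqrt s)$ satisfies $J\approx1$, $J_y^2+|J_\tau|\le Cw$ and $(\Theta J)_\tau-kJ_{yy}=w$. By (3.2),

$$(\bar\theta J)_\tau-kJ_{yy}\ge w-Ch.\tag{3.4}$$

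From the formula for $Q$,

$$(\bar\theta z)_\tau=kz_{yy}+kp_{yy}+\kappa\ell_yp_y+c_v\bar\theta_\tau p+\kappa(e^{-\phi}-1)\zeta_{yy}+Q_3,$$

where $|Q_3|\le C\big(\delta|\ell_y||U_y|+\delta|\ell_\tau||U|+|(r,U_y)|^2+\ell_\tau^2\big)$. Multiply by $\xi=z/J$, which satisfies $\|\xi_y\|^2\le CX$. We obtain

$$\begin{aligned}&\Big(\int\frac{\bar\theta z^2}{2J}\Big)'+k\int J\xi_y^2+\frac12\int\big[(\bar\theta J)_\tau-kJ_{yy}\big]\xi^2\\&\quad=-k\int\xi_yp_y+\int\xi\big(\kappa\ell_yp_y+c_v\bar\theta_\tau p\big)+\int\xi\big(\kappa(e^{-\phi}-1)\zeta_{yy}+Q_3\big).\end{aligned}$$

In the second integral on the right, move the derivative off $p$. It is then at most $C\sqrt{X(L_a+hE_0)}$. In the third, integrate the $\zeta_{yy}$ term by parts. It is then at most $C(\delta X+Y)$.

The first integral is oscillatory. Insert $p_y=-\psi_\tau+\mu r_y+\pi_y-(P-1)p_y$ to get

$$-\int\xi_yp_y=\Big(\int\xi_y\psi\Big)'+\int\xi_\tau\psi_y-\int\xi_y\big(\mu r_y+\pi_y-(P-1)p_y\big).$$

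By (2.9), $\|\xi_\tau\|^2\le C(\|Q\|^2+s^{-2}E_0)\le C(Y+\delta^2X)$. So the last two integrals are at most $C(\sqrt{XY}+\delta X)$.

In view of (3.4), the functional $\mathcal Z=\int\big(\frac{\bar\theta z^2}{2J}-k\xi_y\psi\big)$ has the stated properties. ∎

**Proof of Proposition 3.1.** Since $U$ is a linear function of $(z,p,\psi)$, we have $L\le C(\int wz^2+Y)$. Fix $A$ large. Then (2.10), (3.3) and Young's inequality give, for small $\delta$,

$$(\mathcal E_0+A\mathcal Z)'+cX\le CY .$$

By (2.11), (2.13) and (2.7),

$$(\mathcal E_1+\mathcal M)'+c(E_2+L_a)\le C\sqrt\delta\,X+C(hE_0+f).$$

Set $\mathcal E=\mathcal E_0+A\mathcal Z+B(\mathcal E_1+\mathcal M)$. Take $B$ large and then $\delta$ small. We get $\mathcal E\approx E_0+E_1+s^{-3/2}$ and

$$\mathcal E'+c(X+E_2)\le C(h\mathcal E+f).$$

Gronwall's inequality and (2.1) finish the proof. ∎

**Proof of Theorem 1.3.** By (2.4), $D\le C\varepsilon^{-1}(N_\varepsilon^2+\varepsilon^4)$. For small $\delta_0$ and $\varepsilon_0$, Proposition 3.1 therefore improves (2.7). So the solution is global, and (1.8) follows from (2.4).

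The function $\mathcal E_1$ is integrable in $\tau$, and by (2.11) its derivative is bounded above by an integrable function. Hence $\mathcal E_1\to0$, and so $\|U\|_\infty\to0$. Together with (3.1), this gives the convergence to $\Theta$.

Finally, let $E^*=\sup_\tau E_1$. Integrating (2.11) gives

$$E^*\le C\big(E_1(0)+\varepsilon^2D\big)+CD\big(\sqrt{DE^*}+(E^*)^{2/3}\big).$$

By Young's inequality, $E^*\le C(E_1(0)+\varepsilon^2D+D^3)$. If $\|V_0\|_{H^1}\le M\varepsilon$, then $D\le C_M\varepsilon$. Hence $E^*\le C_M\varepsilon(\|V_0\|_{H^1}^2+\varepsilon^4)$, and (2.4) yields (1.9). ∎

### 3.2 Low Mach limit

**Proof of Theorem 1.4.** In the original variables,

$$V_0=\big(\theta_0(e^{-\varepsilon p_0}-1),\ \varepsilon(u_0-\bar u(0)),\ 0\big),$$

so $\|V_0\|_{H^1}\le C\varepsilon$. Theorem 1.3 applies for small $\varepsilon$ and gives (1.10). Its proof also gives $E_0\le C\varepsilon$ and $E_1\le C\varepsilon^3$.

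Now assume $\int_0^\infty|\theta_0-\theta_+|dx\le K$, and let constants depend on $t_0,T,R$. We claim that the bounded function

$$b(x)=\sup_{t_0\le t\le T}|\ell_x(x,t)|$$

is integrable on $(0,\infty)$. Let $d=\bar\theta-\theta_+$. Test the inequality $|d|_t\le k\,\partial_x^2|\ln(\bar\theta/\theta_+)|$ with

$$\varphi_n=(1+e^{-x})^{-1}e^{-\sqrt{1+x^2}/n},$$

which satisfies $|\varphi_n''|\le C\varphi_n$. Gronwall's inequality and $n\to\infty$ give $\int_{-1}^\infty|d(t)|dx\le C$ for $t\le T$. Interior estimates [14] for the linear equation $d_t=(kd_x/\bar\theta)_x$ give

$$\sup_{[i,i+1]}b\le C\int_0^T\!\int_{i-1}^{i+2}|d|\,dx\,dt .$$

Summing over $i\ge0$ proves the claim.

Let $\chi(x)=\exp\big(-\int_x^\infty(b+1_{[-R,R]})\big)$. This function is Lipschitz and $0<\chi\le1$. For $t_0\le t\le T$, both $\chi_x$ and $(\chi\bar\theta)_x$ are at least $c\,1_{[-R,R]}$.

Apply (2.12) to $\chi(\varepsilon y)$, with $\varrho=C$. The right side is $O(\varepsilon^3)$, the $\tau$-interval has length $O(\varepsilon^{-2})$, and $|\mathcal M_\chi|\le C\varepsilon$. Therefore

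$$\int_{t_0/\varepsilon^2}^{T/\varepsilon^2}\int_{|y|\le R/\varepsilon}\varepsilon\,(\psi^2+p^2)\,dy\,d\tau\le C\varepsilon .$$

In the original variables this is (1.11). By (1.10), the interval $(0,t_0)$ contributes only $O(t_0)$ to the integral in (1.11). Letting $\varepsilon\to0$ and then $t_0\to0$ gives the last assertion. ∎
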